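# Graded Lie algebras of maximal class of arbitrary type in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caranti and Vaughan-Lee classified the graded Lie algebras of maximal class of type 2 in odd characteristic $p$. Later work treats type $n$ when $p>4n$ or $p=n$, provided the first constituent is long. We classify the algebras of type $n$ for every $n\ge2$ and every odd $p$, with no further hypothesis. New soluble and insoluble families appear.

## 1. Introduction

Throughout, $F$ is a field of odd characteristic $p$. A *$p$-power* is a number $p^h$ with $h\ge0$, and $N_p$ denotes the largest $p$-power dividing $N$.

For $n\ge2$, an *algebra of type $n$* is a graded Lie algebra $L=L_1\oplus\bigoplus_{a\ge n}L_a$ in which these components are one-dimensional and $[L_a,L_1]=L_{a+1}$ for $a\ge n$. It has a basis $z,e_n,e_{n+1},\dots$ with
$$[e_a,z]=e_{a+1},\qquad [e_a,e_b]=c(a,b)\,e_{a+b}.$$
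Its *first constituent length* $\ell$ is defined by letting $\ell+1$ be the least $a+b$ with $c(a,b)\ne0$.

### Previous results

- Algebras of type 1, which are generated by a two-dimensional $L_1$, were classified by Caranti and Newman [CN], building on [Sh] and [CMN].
- Algebras of type 2 were classified by Caranti and Vaughan-Lee [CV1]. They treated characteristic two in [CV2].
- Algebras of type $n$ with $p>4n$ and $\ell>4p$ were classified by Ugolini [U] and Mattarei–Ugolini [MU, Theorem 2]. The latter authors expect the result to hold for $n<p$ and $\ell>4p$.
- Algebras of type $p$ having a translate with $\ell>4p$ were classified by Scarbolo [Sc]; see Iusa–Mattarei–Scarbolo [IMS].

We remove all restrictions on $n$ and $\ell$. Of the results above, only the classification of type 1 is used. Characteristics 0 and 2 are not treated.

### Arrays and operations

The Lie algebra axioms amount to
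$$c(a,b)=-c(b,a),\tag{1}$$
$$c(a,b)=c(a+1,b)+c(a,b+1),\tag{2}$$
$$c(a,i)c(a+i,j)-c(a,j)c(a+j,i)=c(i,j)c(a,i+j).\tag{3}$$
An *array of type $n\ge1$* is a solution defined for all arguments $\ge n$. For $n\ge2$, rescaling $z$ and $e_n$ multiplies $c$ by a scalar. Hence graded isomorphism classes of algebras of type $n$ correspond to arrays up to nonzero scalars. Arrays of type 1 describe the *uncovered* algebras of type 1, with $L_1=Fz\oplus Fe_1$.

We use four operations. Inflation and deflation originate in [CMN], and translation in [CV2] and [IMS].

- *Truncation* restricts $c$ to arguments $\ge n'$, where $n'\ge n$. This is passage to a subalgebra.
- *Deflation* by a $p$-power $q$ gives the array $(k,l)\mapsto c(qk,ql)$, of type $\lceil n/q\rceil$.
- *Inflation* gives the array of type $p(n-1)+1$ defined by
$$c^\uparrow(pk-r,\;pl-s)=\binom{r+s}{s}c(k,l)\qquad(0\le r,s<p).\tag{4}$$
- *Translation* is defined when $n$ is a $p$-power. It adds a constant to $c(a,n)$, and subtracts it from $c(n,a)$, for all $a>n$.

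A *chain of type $n$* is a function $m(a,j)$, for $a\in\mathbb Z$ and $j\ge n$, that satisfies (2) and vanishes for all large $j$. If $m\neq0$, its *height* is the largest $j$ with $m(\cdot,j)\ne0$. Put
$$m^-(a,b)=m(a,b)-m(b,a)\qquad(a,b\ge n).$$

**Binomial arrays.** Let $N\ge n\ge2$ satisfy $N-n<N_p$. Let $q$ be the largest $p$-power not exceeding $\max(N-n,1)$. Choose an integer $0\le r<q$ and $\zeta\in F$, and put
$$g(w)=(1+w)^r(1+w^q)^\zeta,\qquad\text{where } (1+u)^\zeta:=\sum_{k=0}^{p-1}\binom\zeta k u^k.$$
Writing $[w^t]$ for the coefficient of $w^t$, define a chain by
$$m(a,j)=(-1)^{N-j}\,[w^{N-j}]\;g(w)(1+w)^{a-n}.\tag{5}$$
If $N>2n$, require that $[w^t]g=0$ for $n\le t\le N-n$. We then call $m^-$ a *binomial array*.

**Twisted periodic arrays.** A *periodic array* is a solution $c^*$ of (1)–(3) on $\mathbb Z\times\mathbb Z$ that is periodic in one variable, and hence in both. The nonzero ones come from the insoluble Albert–Frank–Shalev algebras by finitely many inflations (see the end of Section 5).

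Let $c^*\ne0$ be periodic, $n\ge2$ and $\mu\in F^\times$. We call $c^*+m^-$, on arguments $\ge n$, a *twisted periodic array* in either of the following situations.

- *First kind:* $c^*(a,b)=c^*(a+n,b)+c^*(a,b+n)$ for all $a,b$, and $m$ has height $n$, with $m(a,n)=\mu$.
- *Second kind:* $n$ is a period of $c^*$, $p\mid n+1$, and $m$ has height $n+1$, with $m(a,n)=-\mu a$ and $m(a,n+1)=\mu$.

### New results

**Theorem 1.** *Let $n\ge2$. Up to nonzero scalars, the arrays of type $n$ over $F$ are exactly the following:*

*(a) truncations of inflations of arrays of type $\lceil n/p\rceil$;*

*(b) truncations of arrays of type 1;*

*(c) binomial arrays;*

*(d) if $n$ is a $p$-power, translates of arrays in (b) or (c);*

*(e) twisted periodic arrays.*

Since $\lceil n/p\rceil<n$, the recursion in (a) terminates. Thus every algebra of type $n$ is obtained from (b)–(e) by finitely many inflations and a truncation. The families may overlap. For $n<p$ we obtain an irredundant list of the algebras outside (b).

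For a $p$-power $Q$, put
$$c_{Q,\zeta}(a,b)=(-1)^a\binom{b-n+\zeta}{Q-a}-(-1)^b\binom{a-n+\zeta}{Q-b},$$
where binomial coefficients with negative lower entry are zero.

**Theorem 2.** *For $2\le n<p$, the algebras of type $n$ are given by:*

1. *truncations of arrays of type 1;*
2. *the metabelian algebra with $c(a,n)=1$ for all $a>n$;*
3. *$c_{Q,\zeta}$, for a $p$-power $Q>2n$ and an integer $0\le\zeta\le n-2$;*
4. *if $p<2n$, the arrays $c_{p,\zeta}$ with $\zeta\in F\setminus\{n-1\}$.*

*The algebras in items 2–4 are pairwise non-isomorphic as graded algebras, and none occurs in item 1. For $n=p$, the algebras of type $n$ are the translates of those in items 1 and 3.*

The case $n=2$ is the main theorem of [CV1]. The extra family found there for $p=3$ is the first instance of item 4, which exists whenever $n<p<2n$. Items 2 and 4 have $\ell<2p$, so Theorem 2 also confirms the expectation in [MU].

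## 2. Preliminaries

Operators act on the right. For an array $c$, let $I=\bigoplus_{a\ge n}Fe_a$. Let $T$ and $E_j$ be the operators induced on $I$ by $z$ and $e_j$. For a chain $m$, let $V=\bigoplus_{a\in\mathbb Z}Fe_a$ and define
$$e_aT=e_{a+1},\qquad e_aX_j=m(a,j)e_{a+j}.$$

Any function $f$ satisfying (2) also satisfies
$$f(a,b+k)=\sum_s(-1)^s\binom ks f(a+s,b).\tag{6}$$
In particular, for every $p$-power $q$,
$$f(a,b)=f(a+q,b)+f(a,b+q).\tag{7}$$
Thus $[E_j,T^q]=E_{j+q}$ and $[X_j,T^q]=X_{j+q}$, and deflation takes arrays to arrays and chains to chains.

Inflation does too. Identity (2) for (4) is Pascal's rule if $r,s>0$, and is (2) for $c$ if $r=s=0$. The remaining cases follow from $\binom{p-1+s}{s}\equiv0$ for $0<s<p$. Next, identify
$$e_{pk-r}=e_k\otimes t^r/r!\qquad\text{in } I\otimes F[t]/(t^p).$$
Then (4) is the multiplication of this tensor product, which gives (1) and (3). In the same way, the operators of the inflation of a chain are
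$$X^\uparrow_{pl-s}=X_l\otimes t^s/s!.\tag{8}$$

For an array of type 1, put $\alpha_k=c(k,1)-c(2,1)$ for $k\ge2$. Call the array *sparse* if $\alpha_k=0$ whenever $p\nmid k$. Our only external input is the following.

**Theorem A** ([CMN], [CN]). *Let $c$ be an array of type 1.*

*(i) If $\alpha\ne0$, its first nonzero term has index $2u$ for a $p$-power $u\ge p$, and $\alpha_k=0$ for $2u<k<3u$.*

*(ii) If $c$ is not sparse, then $\alpha$ is eventually periodic, with a period that is either prime to $p$ or a $p$-power.*

To match this with the sources, put $y=e_1-c(2,1)z$. The two-step centralizers are $F(y-\alpha_kz)$, and the constituents end at the nonzero $\alpha_k$. Part (i) is [CMN, Theorem 5.5 and Proposition 5.6].

For (ii), the main theorem of [CN] says that an algebra with a constituent length not divisible by $p$ is an Albert–Frank–Shalev algebra or a soluble limit of such algebras. It has exactly two distinct two-step centralizers, and its constituent lengths are
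$$2u,\bigl(u^{r-2},2u-1,(u^{r-2},2u)^{s-1}\bigr)^\infty\quad\text{or}\quad 2u,u^{r-2},2u-1,(u^{r-2},2u)^\infty.$$
Here $u,r,s$ are $p$-powers and exponents denote repetition. The eventual periods of $\alpha$ are $urs-1$ and $ur$, respectively.

## 3. Chains, and existence of the algebras

The first lemma extends the construction in [CV1, §§8–9].

**Lemma 1.** *Let $c^*$ be an array and $m$ a chain, both of type $n$, and put $c=c^*+m^-$. Suppose each $X_j$ is a derivation of the algebra $I$ defined by $c^*$, and*
$$[X_i,X_j]=c(i,j)X_{i+j}\qquad(i,j\ge n).\tag{9}$$
*Then $c$ is an array.*

*Proof.* Identities (1) and (2) are clear. The independent elements $e_j+X_j$ of $I\rtimes\operatorname{Der}I$ have structure constants $c$, which gives (3). ∎

Translates are therefore arrays, since $T^n$ is a derivation when $n$ is a $p$-power. So are twisted periodic arrays. For the first kind, the hypothesis says that $T^n$ is a derivation. For the second kind, periodicity and (2) show that $X_n$ and $X_{n+1}$ are derivations, and they commute because $p\mid n+1$.

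For $\xi\in F$ and an array or chain $f$, consider the condition
$$R_\xi(a,j):\qquad (a+\xi)f(a-1,j)=(a+j+\xi)f(a,j).$$
By (2), the conditions $R_\xi(a,j-1)$ and $R_\xi(a,j)$ together give
$$(a+\xi)f(a-1,j)=(a+j+\xi)f(a,j)=(j-1)f(a,j-1).\tag{10}$$
Call $f$ *inflated* if $R_{-1}$ holds wherever it is defined.

**Lemma 2.** *Let $f$ be an array or chain of type $n$, and write $X_j$ for its operators.*

*(a) If $f$ is inflated, it is a truncation of the inflation of its deflation by $p$.*

*(b) Let $i>n$ and $j\ge n$. Suppose $[X_i,X_j]=\kappa X_{i+j}$ and $[X_{i-1},X_j]=\kappa'X_{i+j-1}$. Suppose that, for some $a$, we have $f(a,i+j-1)\ne0$, and $R_\xi(a',j')$ holds whenever $a'\ge a$, $j'\ge n$ and $a'+j'\le a+i+j$. Then*
$$(i-1)\kappa'=(i+j-1)\kappa.$$

*(c) If a chain $m$ satisfies $R_\xi$ everywhere, then for $i>n$ and $j\ge n$,*
$$(i-1)m^-(i-1,j)-(i+j-1)m^-(i,j)=-(\xi+1)\bigl(m(i-1,j+1)+m(j,i)\bigr).$$

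*Proof.* (a) Induction on $r<p$ gives $f(pk-r,pl-s)=\binom{r+s}{s}f(pk,pl-s)$. In particular $f(pk+1,pl-s)=0$ for $0<s<p$. So (2) gives $f(pk,pl-s)=f(pk,pl)$.

(b) Apply the first commutator relation to $e_{a-1}$ and multiply by $a+\xi$. By $R_\xi(a,j)$ and (10), the result is
$$(i-1)\bigl(f(a,i-1)f(a+i-1,j)-f(a,j)f(a+j,i-1)\bigr)=(i+j-1)\kappa f(a,i+j-1).$$
The left side equals $(i-1)\kappa'f(a,i+j-1)$.

(c) By $R_\xi(i,j)$ and (2),
$$(i-1)m(i-1,j)-(i+j-1)m(i,j)=-(\xi+1)m(i-1,j+1).$$
By (10),
$$(i-1)m(j,i-1)-(i+j-1)m(j,i)=(\xi+1)m(j,i).$$
Subtract the second identity from the first. ∎

We will use the following observation. Let $x$ denote the shift operator on functions on $\mathbb Z$.

> $(*)$ If a function is killed by $(1-x)^{\delta+1}$ but not by $(1-x)^\delta$, and has period $M$, then $\delta<M_p$.

This holds because $1-x$ divides $1-x^M$ exactly $M_p$ times.

**Lemma 3.** *Let $m$ be a chain of type $n\ge2$ and height $N>n$, with $[X_i,X_j]\in FX_{i+j}$ for all $i,j$. There are $\mu\ne0$ and $\xi$ such that*
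$$m(a,N)=\mu,\qquad m(a,N-1)=-\mu(a+\xi),$$
*and $R_\xi$ holds everywhere. Moreover $N-n<N_p$. In particular $p\mid N$, and $N$ is a $p$-power if $N>2n$.*

*Proof.* The two formulas follow from (2). For $j\ge n\ge2$ we have $[X_j,X_N]=[X_j,X_{N-1}]=0$. Applying these to $e_{a-1}$ and $e_a$, respectively, gives
$$m(a-1+N,j)=m(a-1,j),\qquad (a+j+\xi)m(a,j)=(a+\xi)m(a+N-1,j).$$
This proves $R_\xi(a,j)$. Finally, apply $(*)$ to $m(\cdot,n)$, which has period $N$. ∎

**Lemma 4.** *The operators of a chain of type $n\ge2$ and height $N$ commute if and only if $N-n<N_p$ and the chain is a scalar multiple of (5) for some $r,\zeta$.*

*Proof.* Put $\delta=N-n$. By Lemma 3 we may assume $\delta<N_p$, and we normalize $m(a,N)=1$. Put
$$B_t(a)=(-1)^tm(a,N-t),\qquad G_a=\sum_{t=0}^\delta B_t(a)w^t.$$
Identity (2) says $G_{a+1}\equiv(1+w)G_a \pmod{w^{\delta+1}}$. So each $B_t$ has period $N$, and commutativity means
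$$B_s(a)B_t(a-s)=B_t(a)B_s(a-t)\qquad(s,t\le\delta).\tag{11}$$

Suppose $m$ is given by (5). Write $a-n+r=a_0+qa_1$, $s=s_0+qs_1$ and $t=t_0+qt_1$, with $0\le a_0,s_0,t_0<q$. Then $s_1,t_1<p$ and $B_t(a)=\binom{a_0}{t_0}\binom{a_1+\zeta}{t_1}$. The left side of (11) is
$$\binom{a_0}{s_0}\binom{a_0-s_0}{t_0}\binom{a_1+\zeta}{s_1}\binom{a_1+\zeta-s_1}{t_1},$$
which is symmetric in $s$ and $t$.

Conversely, assume (11) and use induction on $\delta$. The cases $\delta\le1$ are clear. For $\delta\ge2$, the truncation to type $n+1$ has the required form.

Suppose $\delta$ is not a $p$-power. Then $\delta$ and $\delta-1$ determine the same $q$, so the truncation extends to a commuting chain of the form (5). The lowest operator of that chain differs from $X_n$ by some $\kappa T^n$. If $\kappa\ne0$, then $T^n$ commutes with $X_{n+1}$. So $B_{\delta-1}$ has period $n$, and hence period $\delta$. By $(*)$, $\delta$ is a $p$-power, a contradiction. Thus $\kappa=0$.

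Suppose instead that $\delta=q=pq'$. For suitable $a$ and $\zeta$ we have $G_a\equiv(1+w^{q'})^\zeta\pmod{w^q}$. Then
$$B_{q'}(a)=B_{q'}(a-q)=\zeta,\qquad B_q(a)-B_q(a-q')=B_{q-q'}(a-q')=\binom{\zeta-1}{p-1}.$$
Taking $s=q'$ and $t=q$ in (11) gives $\zeta\binom{\zeta-1}{p-1}=0$, so $\zeta\in\mathbb F_p$. Hence $G_n\equiv(1+w)^r\pmod{w^q}$ for some $0\le r<q$. Therefore $G_n\equiv(1+w)^r(1+\zeta'w^q)\pmod{w^{q+1}}$ for some $\zeta'\in F$, as required. ∎

Binomial arrays are now seen to be arrays by Lemma 1 with $c^*=0$. Their operators commute, so (9) only requires $m^-(i,j)=0$ for $i+j\le N$. This is automatic if $N\le2n$. If $N>2n$, the condition on $g$ says that $m(n,j)=0$ for $n\le j\le N-n$. Then (2) gives $m(i,j)=0$ for all $i,j\ge n$ with $i+j\le N$.

This proves the existence part of Theorem 1. By Lemma 2(a), it remains to show that a non-inflated array lies in (b)–(e).

## 4. Non-inflated arrays are eventually periodic

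**Proposition 5.** *If an array $c$ of type $n\ge2$ is not inflated, then $c(\cdot,n)$ is eventually periodic.*

If $c(a,b)=0$ for all large $a,b$, the conclusion follows from (7) with $b=n$ and $q$ large. **For the rest of this section we assume that this is not the case.** An *interval* means an interval of integers $\ge n$.

**Lemma 6.** *For each $j$, the intervals on which $c(\cdot,j)$ vanishes have bounded length. If there is no bound independent of $j$, then $c$ is inflated.*

*Proof.* Choose $i,k\ge j$ with $c(i,k)\ne0$. Suppose $c(\cdot,j)$ vanishes on $[u,v]$, with $v-u\ge i+k$. Put $a=v+1+j-i-k$. By (6),
$$c(a,i)=c(a,k)=0,\qquad c(a,i+k)=\pm c(v+1,j).$$
So (3) gives $c(v+1,j)=0$. Continuing, we find $c(a,b)=0$ for all $a\ge u$ and $b\ge j$, contrary to our assumption. This proves the first assertion.

Now let $J$ be a long interval on which some $c(\cdot,b)$ vanishes, and let $N+1$ be the least such $b$. By the first assertion, $N>n$ if $J$ is long enough. On $J$ we have $c(a,N)=\mu\ne0$ and $c(a,N-1)=-\mu(a+\xi)$ for some $\xi$.

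If $j\ge n$ and $[a-1,a+j]\subseteq J$, then (6) gives $c(a-1,N+j)=c(a,N-1+j)=0$. So $[E_j,E_N]$ kills $e_{a-1}$ and $[E_j,E_{N-1}]$ kills $e_a$. As in Lemma 3, this gives $R_\xi(a,j)$.

Fix $i>n$ and $j\ge n$. If $J$ is long enough, the first assertion provides $a$ with $[a-1,a+i+j]\subseteq J$ and $c(a,i+j-1)\ne0$. Lemma 2(b) gives $(i-1)c(i-1,j)=(i+j-1)c(i,j)$, which is $R_{-1}(i,j)$. ∎

**Lemma 7.** *A homogeneous derivation $D$ of $L$ of degree $d\ge n$ acts on $I$ as $\kappa E_d+\kappa'T^d$, where $e_dD=\kappa'e_{2d}$.*

*Proof.* Subtract a multiple of $\operatorname{ad}e_d$ so that the result kills $z$. It then commutes with $T$, so it is a multiple of $T^d$ on $I$. Finally, $e_dE_d=0$. ∎

For a $p$-power $q\ge n$, put
$$\lambda_q=c(2q,q),\qquad \gamma_q(a)=c(a,q)-\lambda_q.$$
The deflation by $q$ has type 1, with $\alpha_k=\gamma_q(kq)$. We prove Proposition 5 in two cases.

### Case 1: infinitely many deflations are not sparse

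If the deflation by $q$ is not sparse, take $u$ as in Theorem A(i). By (6),
$$\lambda_{qu}=\alpha_{2u}+\dots+\alpha_{3u-1}=\alpha_{2u}\ne0.$$
Thus $\lambda_Q\ne0$ for arbitrarily large $p$-powers $Q$.

Fix one such $q$. By Theorem A(ii), (6) and (1), there are $\pi$ and $k_0$ such that $c(kq,lq)$ has period $\pi$ in each of $k,l\ge k_0$. Choose $Q\ge k_0q$ with $\lambda_Q\ne0$. Then choose $b\ge Q$ such that $b\equiv Q\pmod{\pi q}$ and $b$ is not a $p$-power.

Apply Lemma 7 to $(\operatorname{ad}e_b)^p$, of degree $d=pb$. We obtain
$$\kappa'=\prod_{k=p}^{2p-1}c(kb,b)=\prod_{k=p}^{2p-1}c(kQ,Q)=\lambda_Q^p\ne0.$$
The last equality is Theorem A(i) for the deflation by $Q$. Hence $T^d$ is a derivation of $I$, and so $c(a,n)=c(a+d,n)+c(a,n+d)$.

By (6), the sequence $c(\cdot,n)$ is killed by $1-x^d-(1-x)^d$, where $x$ is the shift. This polynomial lies in $\mathbb F_p[x]$ and is nonzero because $d$ is not a $p$-power. It therefore divides some $x^r(x^\Pi-1)$ with $\Pi\ge1$. So $c(\cdot,n)$ is eventually periodic.

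### Case 2: all sufficiently high deflations are sparse

Let $q_0\ge n$ be a $p$-power such that the deflation by every $q\ge q_0$ is sparse. We show that $c$ is inflated.

Fix $q\ge q_0$, and put
$$Z=T^q,\qquad Y_1=E_q-\lambda_qZ,\qquad Y_k=E_{kq}\quad(k\ge2).$$
These are restrictions of derivations of $L$. They satisfy $Y_{k+1}=[Y_k,Z]$ and
$$e_aY_k=\sum_s(-1)^s\binom{k-1}{s}\gamma_q(a+sq)\,e_{a+kq}.\tag{12}$$
When $k\equiv1\pmod p$, only terms with $p\mid s$ contribute.

**Step 1.** *If $k\equiv1\pmod p$, then $[Y_j,Y_k]=0$ whenever $p\nmid j$, and $Y_k^p=0$.*

For $j\ge2$ with $p\nmid j$, sparseness and (12) give $e_{jq}Y_k=0$. Hence $[Y_j,Y_k]=0$. The case $j=1$ follows by exchanging $j$ and $k$.

In particular $[[Z,Y_k],Y_k]=-[Y_{k+1},Y_k]=0$, so $Y_k^p$ commutes with $Z$. Write $Y_k^p=\kappa E_d+\kappa'T^d$ by Lemma 7. Then $\kappa E_{d+q}=0$, so $\kappa=0$ by Lemma 6. Since $e_{2q}Y_k=0$, also $\kappa'=0$.

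Now fix a residue class modulo $q$, with least element $a_0\ge n$. Write $g_i=\gamma_q(a_0+iq)$ and $v_i=e_{a_0+iq}$ for $i\ge0$.

**Step 2.** *If $i\ge1$ and $g_i,g_{i+l}$ are successive nonzero terms, then $l\equiv0$ or $-1\pmod p$.*

The relation $[Y_2,Y_1]=0$ reads $(2g_i-g_{i+1})g_{i+2}=g_ig_{i+1}$. If two adjacent terms were nonzero, all later terms would be nonzero, contradicting $Y_1^p=0$. Thus $g_{i-1}=0$, and (12) gives
$$v_{i-1}[Y_{l+1},Y_1]=-l\,g_ig_{i+l}\,v_{i+l+1}.$$
If $p\nmid l+1$, the left side is zero by Step 1, so $p\mid l$.

**Step 3.** *For each $t$, every sufficiently long range of indices contains $t$ consecutive indices on which the support of $g$ lies in one class modulo $p$.*

The operators $Y_1,Y_{1+p},\dots,Y_{1+pt}$ commute and have zero $p$th powers. So any product of more than $(p-1)(t+1)$ of them vanishes.

On the other hand, suppose one of $g_i,g_{i+p},\dots,g_{i+pt}$ is nonzero, and let $g_{i+ps}$ be the first. By (12), $v_iY_{1+ps}$ is a nonzero multiple of $v_{i+1+ps}$. This can be repeated at most $(p-1)(t+1)$ times in succession. Hence within distance $p(t+1)(1+pt)$ after any index there is an $i$ with
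$$g_i=g_{i+p}=\dots=g_{i+pt}=0.$$
On $[i,i+pt]$, the support of $g$ avoids one class modulo $p$. By Step 2, the residue of successive support points either stays the same or drops by one. It therefore changes at most $p-2$ times. So $[i,i+pt]$ splits into at most $p-1$ ranges, each with support in one class, and one of these has length at least $t$.

**Step 4.** Call an interval $J$ *good for* $(q,\rho)$ if the $a\in J$ with $a\equiv\rho\pmod q$ and $\gamma_q(a)\ne0$ lie in one class modulo $pq$. This property passes to subintervals.

Fix a $p$-power $Q>q_0$. Applying Step 3 to finitely many nested intervals, we find an arbitrarily long interval $J$ that is good for all $(q,\rho)$ with $q_0\le q<Q$.

Fix a class $C$ modulo $q_0$. We claim that, for each $p$-power $q$ with $q_0\le q\le Q$, the set
$$\{a\in C:\ [a,a+2q]\subseteq J,\ c(a,q+q_0)\ne0\}$$
lies in one class modulo $q$. This is trivial for $q=q_0$. Suppose it holds for some $q<Q$, with class $\rho$. By (7) and telescoping,
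$$c(a,pq+q_0)=\sum_{s=0}^{p-1}c(a+sq,\;q+q_0),\tag{13}$$
$$\sum_{t=0}^{q/q_0-1}c(a+tq_0,\;pq+q_0)=c(a,pq+q)=\gamma_q(a)-\gamma_q(a+pq).\tag{14}$$
Let $a\in C$ and $[a,a+2pq]\subseteq J$. By (13), $c(a,pq+q_0)=0$ unless $a\equiv\rho\pmod q$. If $a\equiv\rho$, then (13) also shows that the terms with $t>0$ in (14) vanish. Hence
$$c(a,pq+q_0)=\gamma_q(a)-\gamma_q(a+pq).$$
Since $J$ is good for $(q,\rho)$, the claim follows for $pq$.

Thus, on a long interval, $c(\cdot,Q+q_0)$ is supported on at most $q_0$ classes modulo $Q$. It therefore vanishes on at least $Q/q_0-1$ consecutive integers. As $Q$ is arbitrary, Lemma 6 shows that $c$ is inflated. This proves Proposition 5. ∎

## 5. The periodic part

Let $c$ be a non-inflated array of type $n\ge2$. By Proposition 5 and (6), there are $\Pi$ and $a_0$ such that $c(a+\Pi,b)=c(a,b)$ for all $a\ge a_0$ and $b\ge n$. Taking $t$ large, define
$$\tilde c(a,j)=c(a+t\Pi,j),\qquad c^*(a,b)=c(a+t\Pi,b+t\Pi)\qquad(a,b\in\mathbb Z,\ j\ge n).$$
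Then $c^*$ is a periodic array, and $m=\tilde c-c^*$ is a chain vanishing for $j\ge a_0$.

For a $p$-power $Q\ge a_0$, identity (7) gives $m(a+Q,j)=m(a,j)$. Applying (7) also to $c$ and $c^*$, we get
$$c(a,b)=\tilde c(a+Q,b)-\tilde c(b+Q,a)=c^*(a,b)+m^-(a,b).$$

Let $\mathfrak g$ be the Lie algebra on $V$ defined by $c^*$, with inner derivations $E_j^*$. The operators $\tilde E_j=E_j^*+X_j$ have coefficients $\tilde c$. By the Jacobi identity in $L$ and periodicity, they are derivations of $\mathfrak g$ and satisfy $[\tilde E_i,\tilde E_j]=c(i,j)\tilde E_{i+j}$.

Hence each $X_j$ is a derivation of $\mathfrak g$, and $[E_i^*,X_j]=m(i,j)E^*_{i+j}$. Expanding $[\tilde E_i,\tilde E_j]$ now shows that (9) holds.

**In this section assume $c^*\ne0$.** If $m=0$, then $c$ lies in (b). If $m$ has height $n$, then $c$ is twisted periodic of the first kind. So suppose $m$ has height $N>n$. Take $\mu,\xi$ from Lemma 3, and recall that $p\mid N$. Let $c^+$ be the type 1 array obtained by restricting $c^*$ to positive arguments.

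**The array $c^+$ is not sparse.** Suppose it is, and define $\varepsilon$ by $e_a\varepsilon=(a-1)e_{a-1}$. By periodicity, $E_1^*-c^*(2,1)T$ kills every $e_a$ with $p\nmid a$, so it commutes with $\varepsilon$. Since $[\varepsilon,T]$ is a scalar, $\varepsilon$ commutes with $E_j^*$ for $j\ge2$. By periodicity it does so for all $j$. Thus $c^*$ satisfies $R_{-1}$, and $\varepsilon$ lies in the centroid of $\mathfrak g$.

It follows that $\varepsilon T^N=T^N\varepsilon$ is a derivation. We have
$$X_{N-1}=-\mu\bigl(\varepsilon T^N+(\xi+1)T^{N-1}\bigr),\qquad [\varepsilon,T^k]=-kT^{k-1}.$$
If $\xi\ne-1$, then $T^{N-1}$ is a derivation, so $[\varepsilon,T^{N-1}]=T^{N-2}$ lies in the centroid. The commutator of two centroid elements kills $[\mathfrak g,\mathfrak g]\neq0$. But $[\varepsilon,T^{N-2}]=2T^{N-3}$ is invertible.

Hence $\xi=-1$. By Lemma 2(c), $m^-$ satisfies $R_{-1}$. So $c=c^*+m^-$ is inflated, a contradiction.

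**Conclusion.** By Theorem A(ii), $c^*$ has a period $\pi$ that is a $p$-power or is prime to $p$. In the first case (7) gives $c^*=2c^*$, which is impossible. So $p\nmid\pi$.

That $X_j$ is a derivation means
$$m(a+b,j)c^*(a,b)=m(a,j)c^*(a+j,b)+m(b,j)c^*(a,b+j).\tag{15}$$
Take $j=N-1$, so that $m(a,j)=-\mu(a+\xi)$. Replacing $a$ by $a+\pi$ and subtracting shows that $N-1$ is a period of $c^*$. Then (15) reduces to $\xi c^*=2\xi c^*$, so $\xi=0$.

If $N-2\ge n$, then $m(a,N-2)=\mu\binom a2+\text{const}$. In (15) with $j=N-2$, take differences with step $\pi$ in both $a$ and $b$. This gives $\mu\pi^2c^*=0$, which is impossible. Therefore $N=n+1$, and $c$ is twisted periodic of the second kind.

**Remarks.** If a periodic array satisfies $R_{-1}$ and has a period $\pi$ prime to $p$, it is zero. Indeed, replacing $a$ by $a+\pi$ in $R_{-1}$ gives $c^*(a-1,j)=c^*(a,j)$, and (2) applies. So if $c^*\ne0$ and $c^+$ is sparse, the proof of Lemma 2(a) shows that $c^*$ is the inflation of a periodic array of smaller period. After finitely many deflations we reach a non-sparse array, whose positive part is an insoluble Albert–Frank–Shalev algebra. Conversely, each such algebra yields a nonzero periodic array by the construction $c\mapsto c^*$.

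In particular, period $p^2-1$ occurs, so there are insoluble twisted arrays of the second kind with $n=p^2-1$. They are not inflated, by the previous paragraph. They do not extend to type $n-1$, by the calculation with $j=N-2$. They therefore cannot be omitted from Theorem 1.

## 6. The case $c^*=0$

We first study chains satisfying a variant of (9):
$$[X_i,X_j]=m(i,j)X_{i+j}\qquad(i>n,\ j\ge n).\tag{16}$$
For a chain of height $N$, this forces $m(i,i)=0$ for $n<i\le N/2$. Call a chain of type 1 *full* if the equation in (16) holds for all $i,j\ge1$.

When $n$ is a $p$-power, a *translate* of a chain is obtained by replacing $X_n$ with $X_n-\lambda T^n$. Translation and deflation preserve (16).

We need one more observation.

> $(**)$ If a chain of type 1 has $m(i,i)=0$ for $1\le i\le D/2$, then $m(i,j)=-m(j,i)$ for all $i,j\ge1$ with $i+j\le D$.

Indeed, $m(i,j)+m(j,i)$ is symmetric and satisfies (2). By induction on $d$, it alternates in sign along the line $i+j=d$. It then vanishes on that line, by symmetry if $d$ is odd and by hypothesis if $d$ is even.

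**Lemma 8.** *Let $m$ be a chain of type $n\ge1$ satisfying (16), whose height $N$ is a $p$-power. There is a chain $m_1$ such that either*

*(i) the operators of $m_1$ commute, or*

*(ii) $m_1$ is a truncation of a full chain.*

*Moreover, either $m_1=m$, or $n$ is a $p$-power, $m(n,n)\ne0$ and $m_1$ is a translate of $m$.*

*Proof.* If $N\le2n$, then $m$ satisfies (i). Assume $N>2n$ and use induction on $n$.

If $n=1$, translate so that $m(1,1)=0$. By $(**)$, $m(1,j)=-m(j,1)$ for $j<N$. So the translated chain is full.

Let $n\ge2$, and take $\xi$ from Lemma 3. Lemma 2(b), with $(i,j)=(n+1,n)$ and $\kappa'=0$, gives
$$n\,m(n+1,n)=0.\tag{17}$$

*Suppose $\xi\ne-1$.* For $n+1<i\le N+1-n$, Lemma 2(b) and (16) show that $m$ satisfies $R_{-1}(i,n)$. It also satisfies $R_\xi(i,n)$. Subtracting, we find that $m(a,n)$ equals a constant $\lambda$ for $n<a\le N+1-n$.

By (6), $m(i,j)=0$ for $i,j>n$ with $i+j\le N$. So the $X_i$ with $i>n$ commute, and $[X_i,X_n]=\lambda X_{i+n}$. If $\lambda=0$, then (i) holds.

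If $\lambda\ne0$, deflate by $q=n_p$. The resulting chain $\bar m$ has type $\bar n=n/q$, prime to $p$, and height $N/q>2\bar n$. Since $2n+q\le N$, we have $\bar m(\bar n+1,\bar n)=\lambda$. If $\bar n\ge2$, this contradicts (17) for $\bar m$. Hence $n$ is a $p$-power, and replacing $X_n$ by $X_n-\lambda T^n$ gives (i). Finally, $R_\xi(n+1,n)$ gives $m(n,n)=\lambda\ne0$.

*Suppose $\xi=-1$.* By Lemma 2(a), $m$ is a truncation of the inflation of its deflation $\bar m$. The latter has type $\bar n=\lceil n/p\rceil<n$ and height $N/p$. By (8), inflation preserves both commutativity and fullness.

If $N/p\le2\bar n$, then $\bar m$ satisfies (i), and so does $m$. Otherwise apply induction to obtain $\bar m_1$, and let $m_1$ be the truncation to type $n$ of its inflation. Then $m_1$ satisfies (i) or (ii).

If $\bar m_1=\bar m$, then $m_1=m$. If not, $\bar n$ is a $p$-power and $m(p\bar n,p\bar n)\ne0$. Since $2p\bar n<N$, condition (16) forces $p\bar n=n$. So $n$ is a $p$-power, $m(n,n)\ne0$, and (4) shows that $m_1$ is a translate of $m$. ∎

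**End of the proof of Theorem 1.** Let $c=m^-$ be non-inflated, where $m$ satisfies (9). Then $m\ne0$; let $N$ be its height. If $N\le2n$, the $X_j$ commute, and $c$ is a multiple of a binomial array by Lemma 4.

Let $N>2n$. By Lemma 3, $N$ is a $p$-power and $m$ satisfies $R_\xi$. Since $c$ is not inflated, Lemma 2(c) gives $\xi\ne-1$. However, (9) and Lemma 2(b) show that $c$ satisfies $R_{-1}(i,j)$ for $i+j\le N+1$. So Lemma 2(c) gives
$$m(j,i)=-m(i-1,j+1)\qquad(i>n,\ j\ge n,\ i+j\le N+1).\tag{18}$$
In this range, $c(i,j)=m(i,j)+m(i-1,j+1)=m(i-1,j)$.

Define $m'(a,j)=m(a-1,j)$. Its operators are $T^{-1}X_jT$, so $m'$ satisfies (16). Put $h=(N+1)/2>n$. Taking $(i,j)=(h,h-1)$ in (18) gives
$$m'(h,h)=0.\tag{19}$$

Apply Lemma 8 to $m'$. Translating $m'$ translates $c$ and preserves (16) and (19). It is therefore enough to show that $c$ lies in (b) or (c) when $m'$ itself satisfies (i) or (ii).

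In case (i), condition (16) gives $m'(i,n)=0$ for $n<i\le N-n$. Expanding (19) by (6) gives $m'(N+1-n,n)=0$ as well. Thus $m(a,n)=0$ for $n\le a\le N-n$, and so $m(n,j)=0$ for $n\le j\le N-n$. By Lemma 4, $m$ is a multiple of (5), and the vanishing just obtained is the required condition on $g$. So $c$ lies in (c).

In case (ii), extend $m'$ to a full chain, and extend $m$ by $m(a,j)=m'(a+1,j)$. Fullness and (19) give $m'(i,i)=0$ for $1\le i\le h$. By $(**)$, $m'$ is antisymmetric for $i+j\le N+1$. Hence, for $i,j\ge1$ with $i+j\le N$,
$$m^-(i,j)=m'(i+1,j)+m'(i,j+1)=m'(i,j).$$
Thus $[X_i,X_j]=m^-(i,j)X_{i+j}$ for all $i,j\ge1$. By Lemma 1, the extended $m^-$ is an array of type 1. So $c$ lies in (b). ∎

## 7. Proof of Theorem 2

Let $2\le n\le p$. Then $\lceil n/p\rceil=1$, so family (a) is contained in (b).

**Twisted periodic arrays.** Those of the first kind with $n=p$ lie in (d). In every other case, $c^*(\cdot,2)$ is killed by a nonzero polynomial in the shift of degree at most $n$, namely $1-x^n-(1-x)^n$ or $1-x^n$.

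By Theorem A(i), $c^*(a,2)=\alpha_a-\alpha_{a+1}=0$ for $2\le a\le2p-2$. These are $2p-3\ge n$ consecutive zeros. So $c^*(a,2)=0$ for all $a\ge2$. By (6) and periodicity, $c^*=0$, a contradiction.

**Binomial arrays.** The case $N=n$ gives item 2. For $n=p$ this is a translate of the zero array.

If $N>n$, then $N_p\ge p\ge n$, so $N<N_p+n\le2N_p$. Thus $N=Q$ is a $p$-power. There are three possibilities.

- If $Q\le2n$, then $Q=p$ and $g=(1+w)^\zeta$, with $\zeta\in F$ arbitrary.
- If $Q=p>2n$, then $g=(1+w)^\zeta$, and the condition on $g$ says that $\zeta\in\{0,\dots,n-1\}$.
- If $Q>p$, then $q=Q/p$ lies in $[n,Q-n]$. The condition on $g$ says that $g=(1+w)^r$ with $0\le r<n$. Rename $r$ as $\zeta$.

In each case $m^-=c_{Q,\zeta}$, and the parameter of Lemma 3 is $\xi=\zeta-n$. If $\zeta=n-1$, the array is inflated by Lemma 2(c), so it belongs to item 1. This gives the stated lists.

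**Irredundancy for $n<p$.** In items 2–4 the chain is recovered from the values $c(a,j)$ with $a$ large. So its height and, in items 3–4, the parameter $\xi$ are isomorphism invariants. They distinguish all these algebras.

For a nonzero array in item 1, Theorem A(i) and (6) give $\ell=2u$ for a $p$-power $u\ge p$. In item 2, $\ell=2n<2p$. In items 3 and 4, $c(a,b)=0$ for $a+b\le Q$, while $c(Q-1,Q)=1+\xi\ne0$. Hence $Q\le\ell<2Q$, and this range contains no number of the form $2u$ with $u$ a $p$-power. So no algebra in items 2–4 occurs in item 1. ∎
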